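# Exact solid–supersolid transition of a dipolar Bose–Einstein condensate in a large bubble trap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the ground state of the extended Gross–Pitaevskii functional for a dipolar gas in a spherical bubble trap whose radius $R$ grows at fixed radial frequency. For every $\varepsilon_{\rm dd}>1$ the atoms form an equatorial liquid belt that breaks the rotational symmetry. We obtain its energy with the exact constant and prove that a sharp transition occurs at an explicit atom number $N_c\propto R^{5/3}(\ln R)^{1/6}$. Below $N_c$ the ring is a solid and Leggett's superfluidity estimator tends to zero. Under a condition that holds for weak confinement, the number of droplets diverges. Above $N_c$ the ring is closed but modulated, and the estimator tends to one. We also obtain in closed form the gravity that opens the ring. All results concern global minimizers and assume no ansatz.

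## I. Introduction

Radiofrequency dressing can confine a Bose–Einstein condensate to a closed shell [1]. Such bubbles have been produced in orbit [2], and they have prompted much work on superfluidity in curved geometries [3].

Dipolar gases add a preferred direction. When the dipolar attraction exceeds the contact repulsion, quantum fluctuations stabilize droplets and supersolids [4]. On a shell, the atoms gather near the equator, where the dipoles are tangent to the surface [5–7]. Sánchez-Baena, Bombín and Boronat [8] solved the extended Gross–Pitaevskii equation numerically in this setting. They found superfluid rings, ring solids with a few droplets, and a narrow window of ring supersolids.

Their diagram was computed at one radius, by comparing states relaxed from a finite set of initial conditions. It leaves open how the phases depend on the radius, which is the parameter that the rf detuning controls. It also leaves open whether the true ground state remains modulated in a large bubble.

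Here we answer both questions analytically in the limit of large radius. Section II introduces the model and its scales. Section III states the results and compares them with earlier work, and Sec. IV gives our conclusions. The proofs are in the appendices.

## II. Theory

We use the trap and units of Ref. [8], with $\hbar=m=12\pi a_{\rm dd}=1$ and the detuning and Rabi coupling both equal to $R^2$. The dipoles point along $\mathbf e_3$. With $\rho=|\Psi|^2$ and $\int\rho=N$, the energy is

$$E[\Psi]=\int\Big[\tfrac12|\nabla\Psi|^2+(V+V_g)\rho-\tfrac a2\rho^2+\tfrac25\gamma\rho^{5/2}\Big]d^3r+D[\rho],\tag{1}$$

$$V=\omega^2\Big[\sqrt{(r^2-R^2)^2/4+R^4}-R^2\Big].$$

Here $\gamma>0$ is the Lee–Huang–Yang coefficient [9], of which we keep the real part as usual. The gravitational potential $V_g$ is zero until Sec. III C.

We have moved a contact part of the dipolar interaction $V_{\rm dd}$ into $a=(1-1/\varepsilon_{\rm dd})/3$, so $a>0$ exactly when $\varepsilon_{\rm dd}>1$. The remainder is the magnetostatic energy

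$$D[\rho]=\frac12\int\frac{k_3^2}{k^2}|\hat\rho|^2d^3k=\sup_u\int\Big(\rho\,\partial_3u-\tfrac12|\nabla u|^2\Big)d^3r.\tag{2}$$

Fourier transforms are unitary, and $D(\cdot,\cdot)$ denotes the associated bilinear form.

Let $x=r-R$, let $y=R\theta$ with $\theta$ the azimuth, and let $z$ be $R$ times the latitude. The area element is $dS=\cos(z/R)\,dy\,dz$. We set $\Phi=(r/R)|\Psi|$ and define the column and line densities

$$n(y,z)=\int\Phi^2dx,\qquad \lambda(y)=\int n\cos(z/R)\,dz.$$

With $\langle\cdot\rangle$ the azimuthal average, Leggett's upper bound on the superfluid fraction [10] is

$$f_s=\big[\langle\lambda\rangle\langle1/\lambda\rangle\big]^{-1}.\tag{3}$$

Near the equator, a large shell looks like a flat sheet with in-plane dipoles. For profiles $\phi(x)\ge0$, define

$$G(\phi)=\int\Big[\tfrac12\phi'^2+\big(\tfrac12\omega^2x^2-\mu_*\big)\phi^2-\tfrac a2\phi^4+\tfrac25\gamma\phi^5\Big]dx,\tag{4}$$

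where $\mu_*$ is the largest number for which $G\ge0$. We write $\|\phi\|$ for the $L^2(dx)$ norm, and $\|\phi\|_\Sigma^2=\int[\phi'^2+(1+x^2)\phi^2]dx$.

**Lemma 1.** *$G$ vanishes only at $0$ and at one positive even profile $\phi_*$. Moreover,*

$$G(\phi)\ge c\min\big(\|\phi\|_\Sigma^2,\ \|\phi-\phi_*\|_\Sigma^2\big),\qquad \int(\phi^2+\phi^4)\,dx\le C(1+G).$$

The sheet is therefore a liquid that coexists with the vacuum. Besides $\mu_*$, it has three constants, none of which depends on $R$ or $N$:

$$n_*=\int\phi_*^2dx,\qquad J=\int\phi_*^4dx,\qquad \sigma=\inf_Q\int\Big[\tfrac12\|\partial_tQ\|^2+G(Q)\Big]dt>0.\tag{5}$$

The infimum is over $Q(x,t)\geq0$ equal to $0$ for $t\le0$ and to $\phi_*$ for large $t$. Thus $\sigma$ is the line tension of an edge parallel to the dipoles. We define

$$\Lambda=\tfrac23\ln R,\qquad \tau=n_*\sqrt{\frac{\sigma\Lambda}{\pi}},\qquad L=\Big(\frac{3\tau R^2}{J}\Big)^{1/3},\qquad N_c=4\pi n_*RL,\tag{6}$$

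and the reduced height $h(y)=\lambda(y)/(2n_*L)$.

Throughout, $\omega$, $a$ and $\gamma$ are fixed positive numbers, $R\to\infty$, and $N/N_c\to\nu\in(0,\infty)$. The letters $c$ and $C$ denote positive constants independent of $R$.

## III. Ring solids and supersolids at large radius

The scales (6) have a simple origin, which we describe before stating the theorems. At latitude $z/R$ the dipoles tilt out of the sheet, at a cost $Jz^2/2R^2$ per unit area. This confines the liquid to a belt, whose two edges carry magnetic charge.

An edge lowers its Coulomb energy by forming teeth. If their sides make a small angle $s$ with the dipoles, the energy per unit length of equator is $\sigma/s+n_*^2\Lambda s/4\pi$. Its minimum is $\tau$, reached at $s=2\sigma/\tau$. A belt of half-height $Lh$ then costs $\tau(2+h^3)$ per unit length, and its cost per atom is lowest at $h=1$. The number $N_c$ is just enough to close a ring of that height.

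### A. Structural diagram and transition

**Theorem 1.** *The ground-state energy is*

$$E=\mu_*N+2\pi R\tau\,[w(\nu)+o(1)],\qquad w(\nu)=\begin{cases}3\nu,&\nu\le1,\\2+\nu^3,&\nu\ge1.\end{cases}\tag{7}$$

*Every ground state is a single equatorial belt:*

$$\int\big|\Phi^2-\phi_*^2\,\mathbf 1_{\{|z|<Lh(y)\}}\big|\,dx\,dS=o(N).\tag{8}$$

*If $\nu\ge1$, then $\langle|h-\nu|\rangle\to0$. If $\nu<1$, then $h$ tends to $1$ on a fraction $\nu$ of the equator and to $0$ on the rest.*

Below $N_c$, added atoms lengthen the occupied part of the ring at fixed height. Above $N_c$, they increase its height.

Theorem 1 does not settle the superfluid properties, because one microscopic crack across the belt would make $f_s$ vanish at negligible cost in Eq. (7). The next result excludes such cracks.

**Theorem 2.** *For every ground state:*

1. *If $\nu<1$, then $f_s\to0$.*
2. *If $\nu>1$, then $h(y)\ge\nu/14$ at every $y$ for large $R$, and $f_s\to1$.*
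3. *If $\nu<1$ and $n_*^3>25aJ$, the ring is fragmented. There are constants $M$ and $c$ such that, for large $R$, at least $cR/L$ disjoint arcs of length $ML$ each contain a set of length $cL$ where $h>0.9$ and a set of length $cL$ where $h<0.1$.*

In case 3 the number of droplets grows at least as fast as $R^{1/3}(\ln R)^{-1/6}$. The condition holds for any $\varepsilon_{\rm dd}>1$ if $\omega$ is small enough. Indeed, as $\omega\to0$ the sheet thickens at bounded density, so $n_*\to\infty$ while $J/n_*$ stays bounded.

### B. Supersolidity of the closed ring

**Theorem 3.** *For every $\nu>0$ and every ground state, the kinetic energy of the azimuthal motion is*

$$\frac12\int\frac{|\partial_\theta\Psi|^2}{r_\perp^2}\,d^3r=\pi R\tau\,[\min(\nu,1)+o(1)].\tag{9}$$

*On some circle of latitude, $n$ alternates between $o(1)$ and $n_*+o(1)$ at least $R^{1/3}/\ln R$ times. The lowest energy among axially symmetric states satisfies $(E_{\rm axi}-\mu_*N)/R\tau\to\infty$.*

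The closed ring thus combines a deep density modulation with $f_s\to1$. It is a supersolid by the criterion of Ref. [8]. This holds for every $\varepsilon_{\rm dd}>1$ and every $\nu>1$, and the unmodulated ring is never the ground state in this limit.

At fixed $N$, increasing the detuning lowers $\nu$. The ring solidifies at the radius where $N=N_c(R)$.

### C. Effect of gravity

Let $V_g=-g_\parallel\,\mathbf e_3\cdot\mathbf r-g_\perp r_\perp\cos\theta$, with

$$g_\parallel=b\,\frac{JL}{n_*R^2},\qquad g_\perp=\Gamma\,\frac{JL^2}{2n_*R^3},\tag{10}$$

where $b$ and $\Gamma\ge0$ are fixed.

**Theorem 4.** *Equation (7) holds with $w(\nu)$ replaced by*

$$\min_{h\ge0,\ \langle h\rangle=\nu}\big\langle w(h)-3\Gamma h\cos\theta\big\rangle-3b^2\nu,$$

*and Eq. (8) holds with $z$ replaced by $z-bL$. If $\Gamma>0$, the height converges in the mean to*

$$h_0(\theta)=\begin{cases}\sqrt{\eta+\Gamma\cos\theta},&\eta+\Gamma\cos\theta>1,\\0,&\text{otherwise},\end{cases}\tag{11}$$

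*where $\eta$ is fixed by $\langle h_0\rangle=\nu$.*

The limiting ring is closed above the filling

$$\nu_c(\Gamma)=\Big\langle\sqrt{1+\Gamma(1+\cos\theta)}\Big\rangle=\frac2\pi\sqrt{1+2\Gamma}\;\mathsf E\Big(\sqrt{\tfrac{2\Gamma}{1+2\Gamma}}\Big),\tag{12}$$

where $\mathsf E$ is the complete elliptic integral of the second kind. For $\Gamma>0$ and $\nu<\nu_c$ it is a crescent, and $f_s\to0$.

An axial field of the size (10) merely displaces the belt. A transverse field weaker by a factor of order $L/R$ already opens it. This agrees qualitatively with Ref. [8], where tilting gravity by $\pi/4$ lowered the threshold for a structural change by about an order of magnitude.

### D. Comparison with previous works

The closest work is Ref. [8]. At $R=20$ it finds supersolids only for $1.36<\varepsilon_{\rm dd}<1.41$, and no secondary rings in the cases examined. Theorems 1–3 show that at large radius the single belt, the solid and the supersolid occur for all $\varepsilon_{\rm dd}>1$, and they locate the phase boundary.

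References [7,11] are also numerical and treat finite bubbles. Recent analytical work on dipolar shells covers the hollowing transition in the Thomas–Fermi approximation [12] and bright solitons with a Gaussian ansatz [13]. Neither addresses the solid–supersolid transition. Self-bound flat layers of tilted dipoles were studied in Ref. [14].

The zigzag mechanism is not new. It is well known for charged walls in magnetic films [15], and Knüpfer and Shi [16] derived it rigorously for a thin-film model. Our proofs also use three established ideas:

- the counting of transition layers in phase-field models [17];
- logarithmic Fourier estimates of the type used for Néel walls [18];
- cut-and-paste comparison for nonlocal energies [19].

## IV. Conclusions

We have determined the leading-order ground state of a dipolar condensate in a large bubble. It passes from a ring solid to a ring supersolid at $N_c=4\pi n_*RL$, where Leggett's estimator jumps from $0$ to $1$. The energy, the height of the belt and the critical gravity all follow from the constants of a flat sheet.

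The results have three limitations. First, our error terms vanish only logarithmically in $R$, so we claim no quantitative accuracy at $R=20$. Second, we prove that the density is modulated, but not that the teeth or droplets are periodic. Third, $f_s$ is an upper bound, so $f_s\to1$ establishes the criterion of Ref. [8] and not a lower bound on the phase stiffness. The period, the stiffness and the critical window around $N_c$ remain to be determined.

## Appendix A: The liquid sheet

We prove Lemma 1. The number $\mu_*$ is the infimum of the sheet energy per atom. That ratio diverges as $\|\phi\|\to\infty$, and its lower limit is at least $\omega/2$ as $\|\phi\|\to0$. It is below $\omega/2$ for small multiples of the oscillator ground state. By compactness, $\mu_*<\omega/2$ is attained.

By rearrangement [20], a minimizer is positive, even and decreasing. It has Gaussian decay and solves

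$$\phi''=(\omega^2x^2-2\mu_*)\phi-2a\phi^3+2\gamma\phi^4.\tag{A1}$$

Combining $G(\phi)=0$ with $\partial_tG(t\phi)|_{t=1}=0$ gives

$$\int p(\phi)\,dx=0,\qquad p(t)=\tfrac35\gamma t^5-\tfrac a2t^4.\tag{A2}$$

The derivative $p'$ changes sign exactly once. Hence, if $p'$ integrates to zero against a positive weight, it cannot do so against the same weight times a nonconstant monotone function.

*Uniqueness.* The pointwise maximum and minimum of two minimizers also have $G=0$, so they solve Eq. (A1). Distinct minimizers therefore cannot meet, say $\phi_1<\phi_2$.

Let $x_1(t)<x_2(t)$ be their inverses on $x>0$, extended by zero above the maxima. Integrating Eq. (A1) from infinity shows that $|\phi_2'|>|\phi_1'|$ at equal values of $\phi$. Thus $|x_2'|<|x_1'|$, and $x_1/x_2$ decreases. But Eq. (A2) says that $\int p'(t)x_i(t)\,dt=0$ for both $i$, a contradiction.

*Nondegeneracy.* The Hessian at $\phi_*$ is proportional to

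$$H=-\tfrac12\partial_x^2+\tfrac12\omega^2x^2-\mu_*-3a\phi_*^2+4\gamma\phi_*^3\ge0.$$

Suppose that it has a zero mode $v$, which must be positive and even. Since $H\phi_*=p'(\phi_*)$, we have $\int v\,p'(\phi_*)dx=0$.

The function $u=-\phi_*'$ satisfies $Hu=\omega^2x\phi_*$ and is positive for $x>0$. There $(v'u-vu')'=2vHu>0$, and this Wronskian vanishes at infinity. So $v/u$ decreases, and so does $v/(xu)$. But Eq. (A2) gives $\int xu\,p'(\phi_*)dx=0$, again a contradiction.

The Hessian at $0$ is positive because $\mu_*<\omega/2$. Away from the two zeros, the bounds of Lemma 1 follow from compactness and the growth of $G$. ∎

## Appendix B: Reduction to thin states

A ground state exists by the direct method, since $D\ge0$ and $V\ge cx^2$. It can be taken positive, and it solves

$$\big(-\tfrac12\nabla^2+V+V_g-a\rho+\gamma\rho^{3/2}+V_D\big)\Psi=\mu\Psi,\qquad V_D=\rho/3+V_{\rm dd}*\rho.$$

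The trial states of Appendix C give $E\le CN$. Every term of $E$ is then $O(N)$, and $\mu\le C$. The nonlinearity is subcritical, so standard elliptic estimates bound $\|\rho\|_{C^1}$ by a power of $R$.

Splitting the convolution at a small inverse power of $R$ and at $R$ gives $|V_D|\le C(1+\Lambda\max\rho)$. Evaluating the equation at the maximum of $\Psi$ then yields $\max\rho\le C\Lambda^2$ and $|V_D|\le C\Lambda^3$.

For $|x|>\Lambda^2$ the trap dominates, and $\Psi$ decays exponentially by the maximum principle. A cutoff between $|x|=2\Lambda^2$ and $3\Lambda^2$ therefore changes $E$ and $N$ by less than any power of $R$. The same argument applies to axially symmetric minimizers.

We may thus work with *thin* states, which are nonnegative, vanish for $|x|>3\Lambda^2$, and have $\rho\le\Lambda^3$. For them,

$$F\equiv E-\mu_*N=(1+o(1))\mathcal L+D+\int V_g\,n\,dS+O(\Lambda^CN/R),\tag{B1}$$

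$$\mathcal L=\int e\,dS,\qquad e=\tfrac12\|\nabla_S\Phi\|^2+G(\Phi),$$

where $\nabla_S$ is the gradient on the sphere. We measure errors against $\mathcal M=\mathcal L+\tau N/L$. The last term of Eq. (B1) is $o(\mathcal M)$.

Let $\chi$ be the indicator of the liquid region $\{n>n_*/2\}$. Lemma 1 gives

$$\int(\Phi^2-\chi\phi_*^2)^2dx+\frac{(n-n_*\chi)^2}{\Lambda^2}\le CG,\qquad \int|\Phi^2-\chi\phi_*^2|\,dx\le C\big(G+\chi\sqrt G\big).\tag{B2}$$

Let $\tilde\chi$ be a Lipschitz function of $\sqrt n$ that rises from $0$ at $n=n_*/3$ to $1$ at $n=n_*/2$. Since $G\ge c$ on that interval,

$$\chi\le\tilde\chi\le\min\big(\chi+CG,\ 3n/n_*\big),\qquad |\nabla_S\tilde\chi|+|\nabla_S\tilde\chi|^2\le Ce.\tag{B3}$$

## Appendix C: Upper bound

Take a nearly optimal $Q$ in Eq. (5). Replacing it by $\min(Q,\phi_*)$ and rearranging it monotonically in $t$ does not raise its energy [20]. After smoothing in $t$, we have $0\le\partial_tQ\le C\phi_*$. We let $Q$ approach optimality slowly as $R$ grows, and we cut off its Gaussian tail to make the state thin.

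Set $s=2\sigma/\tau$. Choose a period $p\simeq L\Lambda^{-3/4}$ that divides $2\pi R$. For a bounded height $h(y)\ge0$ with $\delta=sL\max|h'|\ll1$, define

$$\Phi=Q(x,T),\qquad T=s\big(Lh(y)-|z-bL|\big)-\operatorname{dist}(y,p\mathbb Z).\tag{C1}$$

The teeth have height $p/2s=o(L)$, so $\lambda=2n_*L[h+o(1)]$. Below, $\lesssim$ means $\le$ up to a factor $1+O(\delta)+o(1)$.

*Local energy.* We have $|\nabla_ST|^2\lesssim1$, and $|dz|=dT/s$ on each edge. Hence $\int e\,dz\lesssim2\sigma/s=\tau$ wherever $h>0$.

*Dipolar energy.* Write $D=\frac12\|\Pi(\rho\,\mathbf e_3)\|_2^2$, where $\Pi$ projects on gradients. Split $\rho\,\mathbf e_3=\mathbf m_r+\mathbf m_t$ into radial and tangential parts. The radial part contributes at most $\frac12\|\mathbf m_r\|_2^2\lesssim\tau\int(h^3+3b^2h)\,dy$.

The tangential part carries the charge $q=\nabla\cdot\mathbf m_t$. Apart from a negligible term $O(\rho L/R^2)$, it obeys $|q|\lesssim s\,\partial_t(Q^2)$. Its absolute value therefore integrates to $\lesssim2n_*$ per unit of $y$.

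Let $d$ denote the distance between two points. Since $\rho*d^{-2}\le C\Lambda$, the cross term between $\mathbf m_r$ and $\Pi\mathbf m_t$ is $O(\Lambda L/R)$ per unit of $y$.

It remains to bound $(8\pi)^{-1}\iint qq'/d$. Split the kernel smoothly at $d\sim L$. After two integrations by parts, the long-range part is at most $C\iint\rho\rho'(L+d)^{-3}\le CN/L$, which is $O(1)$ per unit of $y$.

For the short-range part, integrate $|q|$ over $y$ first. A ball of radius $d$ then contains an absolute charge $\lesssim2sn_*d\,j(d)$, where $j(d)\le2+5d/p$ counts the half-periods that it meets. For $d<1$ the charge is at most $Csd^2$.

Except for a fraction $O(1/\Lambda)$ of the values of $y$, we have $j=1$ up to $d=p/2\Lambda$. Because $L/p=o(\Lambda)$, it follows that

$$\int_{d<L}\frac{|q|}{d}\,d^3r\lesssim2sn_*\Lambda.$$

At the exceptional points the bound is at most twice as large. The tangential energy per unit of $y$ is therefore $\lesssim n_*^2s\Lambda/2\pi=\tau$.

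Adding gravity, we obtain

$$F\le\tau\int\big[2\cdot\mathbf 1_{\{h>0\}}+h^3-3b^2h-3\Gamma h\cos\theta\big]dy+[O(\delta)+o(1)]\,\tau\,|\{h>0\}|.\tag{C2}$$

The dipolar bounds remain valid if $\Phi$ is cut off to an arc of length at least $L/\tau$.

## Appendix D: Lower bound

Consider any thin state and a weight $0\le\zeta(y)\le1$ with $|\zeta'|\le\Lambda/L$. Let $\alpha=\sin(z/R)$, and let $\beta$ be $\alpha$ truncated at $\pm\Lambda^{-3}$. Define

$$U=J(\alpha\beta-\beta^2/2),\qquad S_y=\{|z|\le\Lambda L:\chi=1\},\qquad O=\{y:|S_y|\ge L/\Lambda\}.$$

Call a point *good* if $G\le1/\Lambda$. There $\Phi$ is close to $0$ or to $\phi_*$, and the remaining points have area at most $\Lambda\mathcal L$. A *crossing* is a minimal interval of a circle of latitude that joins good points of the two kinds. Put

$$P=\int_{|z|<2\Lambda L}dz\sum_{\text{crossings }I}\min_I\zeta^2.$$

Each crossing can be completed to a competitor in Eq. (5) at cost $O(1/\Lambda)$, after any rescaling of $y$. Optimizing the scale gives

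$$(\sigma-o(1))P\le2\sqrt{\mathcal K\mathcal G}\le\int\zeta^2e\,dS,\tag{D1}$$

where $\mathcal K=\frac12\int\zeta^2\|\partial_y\Phi\|^2$ and $\mathcal G=\int\zeta^2G$ are integrals over $|z|<2\Lambda L$.

**Proposition.** *For every fixed $\kappa\ge0$,*

$$D\ge(1-o(1))\Big[\int U\chi\,dS+2\kappa\tau\int_O\zeta^2dy\Big]-\kappa^2\sigma P-o(\mathcal M).\tag{D2}$$

*Step 1: translations.* Let $\xi(z)$ equal $1$ for $|z|\le\Lambda L$ and $0$ for $|z|\ge2\Lambda L$, with $|\xi'|\le C/\Lambda L$. Set $m=\zeta\xi\chi$ on the flat cylinder $(y,z)$. Note that $\int\chi\,dS\le CN\le C\mathcal ML/\tau$.

Let $I_y(t)$ and $I_z(t)$ be the squared $L^2$ distances between $m$ and its translates by $t$. If $\chi$ differs at two good points, a crossing lies between them. Hence, for $t\le L/\Lambda^8$,

$$I_y(t)\le t\,[P+o(\mathcal M)]+C\Lambda\mathcal M,\qquad I_z(t)\le C(t+\Lambda)\mathcal M.\tag{D3}$$

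The variation of the two weights is included in these errors.

Also $I_y(t)=\int4\sin^2(k_yt/2)|\hat m|^2$, and likewise for $z$. Averaging over $t$ gives

$$\int_{|k|>k_0}|\hat m|^2\le C\mathcal M/k_0\qquad\text{for }\Lambda^9/L\le k_0\le\Lambda^{-5}.\tag{D4}$$

*Step 2: two logarithmic bounds.* Let $\mathcal A$ be the annulus $\Lambda^9/L<|k|<\Lambda^{-5}$. Define $X=\int_{\mathcal A}|k_y||\hat m|^2$ and $Y=\int_{\mathcal A}|k_z||\hat m|^2$. We use the identity $\int_0^\infty4\sin^2(kt/2)\,t^{-2}dt=\pi|k|$.

Restricting this integral to $\Lambda^4<t<L/\Lambda^8$ loses at most $k^2\Lambda^4+4\Lambda^8/L$. Integrating Eq. (D3) against $t^{-2}$ and using Eq. (D4) therefore gives

$$\pi X\le\Lambda\,[P+o(\mathcal M)].\tag{D5}$$

For $Y$, use the decreasing kernel $\varkappa(t)=[\max(t,t_1)^{-2}-t_2^{-2}]_+$, with $t_1=\Lambda^6$ and $t_2=L/\Lambda^{18}$. Its multiplier satisfies

$$\int_0^\infty4\sin^2(kt/2)\,\varkappa\,dt\le\min\big(\pi|k|,\ 8/t_1,\ k^2t_2\big).$$

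Frequencies outside $\mathcal A$ thus contribute at most $C\mathcal M/\tau$ to $\int I_z\varkappa\,dt$.

By Riesz's rearrangement inequality [20], intervals minimize $\int|S\triangle(S+t)|\,\varkappa\,dt$ among sets $S\subset\mathbb R$ of given measure. This integral is therefore at least $2\ln(t_2/t_1)-1$ when $|S|\ge t_2$.

For each $y\in O$, apply this to the sets $\{\chi=1,\ \xi^2>v\}$ and average over $0<v<1$. The averaged symmetric difference exceeds $[\xi\chi(z+t)-\xi\chi(z)]^2$ pointwise by at most $Ct\chi/\Lambda L$. This adds a total error $C\mathcal M/\tau$. Hence

$$\pi Y\ge(2-o(1))\,\Lambda\int_O\zeta^2dy-C\mathcal M/\tau.\tag{D6}$$

Now use $k_z^2/|k|\ge2\kappa s|k_z|-\kappa^2s^2(|k_y|+|k_z|)$, with $s=2\sigma/\tau$. Equations (D5) and (D6) give

$$\mathcal D\equiv\frac{n_*^2}4\int_{\mathcal A}\frac{k_z^2}{|k|}|\hat m|^2\ge2\kappa\tau(1-o(1))\int_O\zeta^2dy-\kappa^2\sigma P-o(\mathcal M).\tag{D7}$$

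*Step 3: a test potential.* We insert $u=u_1+u_2$ in Eq. (2), using $\partial_3=\alpha\,\partial_x+(R/r)\cos(z/R)\,\partial_z$.

Let $\hat v=-in_*k_z\hat m/(2|k|)$ on $\mathcal A$, and $\hat v=0$ elsewhere. Then $\int n_*m\,\partial_zv=2\mathcal D$ and $\int|k||\hat v|^2=\mathcal D$. Extend $v$ in $x$ with the multiplier $\exp[-|k|(|x|-\Lambda^4)_+]$, and put $u_1=\zeta(y)\xi(z)\xi(x)\,v$.

The bounds on $|k|$ make the cutoffs and the slab $|x|<\Lambda^4$ negligible in the Dirichlet integral. Thus $\frac12\int|\nabla u_1|^2\le(1+o(1))\mathcal D$.

On the support of $\rho$, $u_1$ is independent of $x$. We have $\|\partial_zv\|_2^2\le\mathcal D/\Lambda^5$ and $\|v\|_2^2\le\mathcal DL/\Lambda^9$, and the metric factors are $1+O(\Lambda^2L^2/R^2)$. Equation (B2) and the Cauchy–Schwarz inequality then give

$$\int\rho\,\partial_3u_1=2\mathcal D+o\big(\sqrt{\mathcal D\mathcal M}\big).$$

Next put $u_2=\beta\tilde\chi\,\Theta(x)$. Here $\Theta$ vanishes for $|x|\ge\Lambda^4$, and inside that interval $\Theta'$ equals $\phi_*^2$ minus its mean. Then $|\Theta|\le n_*$ and $\int\Theta'^2=J+O(\Lambda^{-4})$.

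By Eq. (B2), the radial derivatives of $u_2$ contribute $(1-o(1))\int U\chi\,dS-o(\mathcal L)$ to Eq. (2). By Eq. (B3) and $|\beta|\le\Lambda^{-3}$, its tangential derivatives contribute $o(\mathcal L)+O(N/R)$.

The radial derivatives of $u_1$ and $u_2$ have disjoint supports. Their tangential cross term is $o(\sqrt{\mathcal D\mathcal M})$. Altogether,

$$D\ge(1-o(1))\Big(\mathcal D+\int U\chi\,dS\Big)-o(\mathcal M),$$

and Eq. (D7) completes the proof. ∎

## Appendix E: Proof of Theorems 1, 3 and 4

Equation (C2) gives $F\le CR\tau$ for a ground state. On the shell $n_*|V_g|\le C\tau/L+U/2$, and $|V_g|=o(U)$ for $|z|>\Lambda L$. Equations (B1) and (D2) with $\kappa=0$ therefore imply

$$\mathcal L+\int U\chi\,dS\le CR\tau.\tag{E1}$$

Only $o(N)$ atoms lie beyond $|z|=\Lambda L$. By Eq. (B2), $\tilde h=|S_y|/2L$ differs from $h$ by $o(1)$ in the mean.

Among sets of given measure, $\int_{S_y}(z-bL)^2dz$ is smallest for the interval centered at $bL$. Taking $\zeta=1$ in Eq. (D2), we find

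$$F\ge\mathcal L-\kappa^2\sigma P+2\kappa\tau|O|+\tau\int\big(\tilde h^3-3b^2\tilde h-3\Gamma\tilde h\cos\theta\big)dy-o(R\tau).\tag{E2}$$

For $\kappa=1$, Eq. (D1) shows that this is the functional of Eq. (C2), up to $o(R\tau)$.

We minimize that functional with a Lagrange multiplier $3(\eta-b^2)$. The function $2\cdot\mathbf 1_{\{h>0\}}+h^3-3\eta'h$, with $\eta'=\eta+\Gamma\cos\theta$, has these minimizers:

- $h=0$ if $\eta'<1$;
- $h=0$ and $h=1$ if $\eta'=1$;
- $h=\sqrt{\eta'}$ if $\eta'>1$.

This yields Eq. (11) for $\Gamma>0$. For $\Gamma=0$, we take $\eta=\max(1,\nu^2)$.

Lipschitz approximations of these profiles, rescaled to fix $N$, attain the same value in Eq. (C2). This proves the energy formulas. Every inequality above must then be saturated up to $o(R\tau)$, which gives Eq. (8) and the convergence of $h$. Theorems 1 and 4 follow.

For Theorem 3, compare Eq. (E2) with the energy just found. For every fixed $\kappa$,

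$$\mathcal L-\kappa^2\sigma P+2(\kappa-1)\tau|O|\le o(R\tau).$$

Taking $\kappa=1$, and then $\kappa$ on either side of $1$, gives $\mathcal L=\sigma P+o(R\tau)=\tau|O|+o(R\tau)$. Equation (D1) is thus saturated, so the azimuthal kinetic energy is $\tau|O|/2+o(R\tau)$. Since $|O|/2\pi R\to\min(\nu,1)$, this is Eq. (9).

Some circle of latitude has at least $P/4\Lambda L\ge cR^{1/3}\Lambda^{-2/3}$ crossings, which proves the second claim.

Finally, an axially symmetric state has $P=0$. If it had $F\le CR\tau$, then $\langle\tilde h^3\rangle\le C$ and hence $|O|\ge cR$. This contradicts Eq. (E2) for large $\kappa$. ∎

## Appendix F: Proof of Theorem 2

Part 1 follows from Theorem 1, because $\langle1/h\rangle\to\infty$. Parts 2 and 3 require comparisons accurate to $o(L)$, which we obtain by exchanging arcs between two states.

### 1. Exchange of arcs

Let $\Psi$ and $\Psi'$ be thin states that obey Eq. (E1), and let $L/\tau\le\ell\le CL$. Assume that the liquid area of $\Psi'$ in the window $|y-y_0|<3\ell$ is $O(L\ell)$. Let $\Delta L\ell$ be the area in this window where $\chi\ne\chi'$.

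Take a rectangle $|y-y_0|<\ell'$, $|z|<Z$. Let $\psi=\cos^2\vartheta$ fall from $1$ to $0$ across a layer of fixed width along its boundary. With $\delta\rho=\rho-\rho'$, define two hybrid states by

$$\rho_A=\rho-\psi\,\delta\rho,\qquad \rho_B=\rho'+\psi\,\delta\rho.$$

**Lemma 2.** *For some $\ell'\in[\ell,2\ell]$ and $Z\in[R^{0.9},2R^{0.9}]$,*

$$E[A]+E[B]-E[\Psi]-E[\Psi']\le C\Delta L+o\big((1+\Delta)L\big),\tag{F1}$$

*with $C$ independent of $\ell$.*

*Proof.* We average over $\ell'$ and $Z$. At fixed $\vartheta$, the kinetic and Lee–Huang–Yang energies are convex in the density. Also $(\partial_\vartheta\Psi_A)^2+(\partial_\vartheta\Psi_B)^2\le|\delta\rho|$. The left side of Eq. (F1) is therefore at most

$$\int\Big[\tfrac12|\nabla\vartheta|^2|\delta\rho|+a\psi(1-\psi)\delta\rho^2\Big]d^3r-2D\big(\psi\,\delta\rho,(1-\psi)\delta\rho\big),\tag{F2}$$

plus a mixed term bounded by $C\int|\nabla\vartheta||\delta\rho|^{1/2}(|\nabla_S\Psi|+|\nabla_S\Psi'|)$.

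By Eq. (E1), the liquid area beyond $|z|=R^{0.9}/2$ is at most $R^{1.2+o(1)}$. Together with Eq. (B2), this shows that in the window

$$\delta\rho=\phi_*^2(x)f(y,z)+\varrho,\qquad f=(\chi-\chi')\mathbf 1_{\{|z|<R^{0.9}/2\}},$$

where $\|\varrho\|_1+\|\varrho\|_2^2\le(1+\Delta)R^{1.2+o(1)}$.

Averaging turns an integral over the layer into at most $C/\ell$ times an integral over the window. The first term of Eq. (F2) therefore obeys the bound (F1). The mixed term is $o((1+\Delta)L)$, because $\mathcal L/\ell=R^{1/3+o(1)}$.

We split the dipolar term into three parts.

(a) *Atoms outside the window.* They are at distance at least $c\ell$ from the rectangle. Since $n\le C(1+G)$, their field is $O(1/\ell)$. They contribute at most $C\|\psi\,\delta\rho\|_1/\ell$, which obeys the bound (F1).

(b) *The remainder $\varrho$.* The dipolar kernel truncated to $d\lesssim1$ is bounded on $L^2$, and it acts here only near the layer. For $d\ge1$, the average of $\psi(\mathbf r)[1-\psi(\mathbf r')]$ is at most $Cd/\ell$. For thin densities $g_1$ and $g_2$ bounded by $\Lambda^C$, the average of $|D(\psi g_1,(1-\psi)g_2)|$ is thus at most

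$$\big[C\|g_1\|_2\|g_2\|_2+\Lambda^C\min(\|g_1\|_1,\|g_2\|_1)\big]/\ell.$$

All terms that contain $\varrho$ are therefore $o((1+\Delta)L)$.

(c) *The main part $\phi_*^2f$.* Treating $(x,y,z)$ as Cartesian changes the kernel at $d\ge1$ by $O(R^{-0.1}d^{-3})$, which is negligible as in (b). The parts with $d\lesssim1$, curved or flat, are at most $C\|f\|_2^2/\ell$ on average.

After a Fourier transform in $z$, the flat kernel is $k^2K_0(|k|d_\perp)/2\pi\ge0$. Here $K_0$ is the modified Bessel function and $d_\perp$ is the distance in the $(x,y)$ plane. The averaged cutoff is at most $C(1+|y-y'|)/\ell$. Uniformly in $k$,

$$\iiint k^2K_0(|k|d_\perp)\,(1+|y-y'|)\,\phi_*^2(x)\phi_*^2(x')\,dx\,dx'\,dy'\le C.$$

Schur's test bounds the averaged flat form by $C\|f\|_2^2/\ell\le C\Delta L$. The same argument bounds its bilinear version by $C\|f_1\|_2\|f_2\|_2/\ell$. ∎

### 2. Absence of cracks for $\nu>1$

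Set $W=L/\tau$ and $\ell=KW$, where $K$ is large and fixed. Define

$$\mu_0=\mu_*+\frac{3\nu^2\tau}{2n_*L},\qquad \Omega=E-\mu_0N.$$

Let $\Psi$ be a ground state. Let $\Psi'$ be the trial state (C1) with $h=\nu$, cut off over a unit length at $|y-y_0|=4\ell$.

For each column of a state, let $\Delta(y)L$ be the measure of the set where $\chi\ne\mathbf 1_{\{|z|<\nu L\}}$. Let $H_0(\Delta)=\Delta^2/(1+\Delta)$, which is convex and increasing. Up to $o(1+\Delta)$, each column satisfies

$$2\cdot\mathbf 1_O+\int\Big(\frac U\tau-\frac{3\nu^2}{2L}\Big)\chi\cos(z/R)\,dz-(2-2\nu^3)\ge cH_0(\Delta).\tag{F3}$$

To see this, note that the integral plus $2\nu^3$ is the integral of $|U/\tau-3\nu^2/2L|$ over the set that defines $\Delta$. For $y\notin O$, the missing $2$ is more than compensated because $2\nu^3>2$.

Apply Eq. (D2) to $B$ with $\kappa=1$ and a weight $\zeta$ that vanishes on the two end layers. These layers have the same local energy in $B$ and in $\Psi'$. Subtracting the bound of Appendix C for $\Psi'$ gives

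$$\Omega[B]-\Omega[\Psi']\ge c\tau\int_{y_0-\ell}^{y_0+\ell}H_0(\Delta(y))\,dy-o\big((1+\bar\Delta)L\big).\tag{F4}$$

Here $\bar\Delta$ bounds the mean of $\Delta(y)$ over arcs of length $2\ell$ in the window. In estimating the error we assumed $\mathcal L[B]=O((1+\bar\Delta)\tau\ell)$. If $\mathcal L[B]$ is larger, Eq. (F4) follows directly from Eq. (D2) with $\kappa=0$.

*Step 1: the cost of changing $N$.* By Theorem 1, some window has $\bar\Delta=o(1)$. Choose the cut there by Lemma 2. Then add to the height of $\Psi'$ a smooth bump of amplitude $O(1/K)$, supported in $|y-y_0|<\ell/2$. By continuity, the amplitude can be chosen so that $N_A-N$ takes any prescribed value $\delta N$ with $|\delta N|\le LW$.

The bump has $\delta=O(K^{-2})$ in Eq. (C2), so it raises the upper bound on $\Omega[\Psi']$ by $O(\tau\ell/K^2)=O(L/K)$. It changes Eq. (F2) by $O(L/K)$, as in (a), and it leaves $B$ unchanged. Equations (F1) and (F4) then give $\Omega[A]\le\Omega[\Psi]+CL/K+o(L)$.

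Here $K$ is arbitrary, and the argument applies to every sequence with $N/N_c\to\nu$. Iterating it shows that the ground-state energy satisfies, for $\delta N=o(N)$,

$$|E(N+\delta N)-E(N)-\mu_0\,\delta N|=o(L+|\delta N|/W).\tag{F5}$$

*Step 2: every window is nearly full.* Now let $\bar\Delta$ be the largest mean of $\Delta(y)$ over all arcs of length $2\ell$. Every window holds $o(N)$ atoms by Theorem 1, so Eq. (F5) applies to $A$. It gives $\Omega[A]\ge\Omega[\Psi]-o((1+\bar\Delta)L)$. By Lemma 2, for every $y_0$,

$$\Omega[B]-\Omega[\Psi']\le C\bar\Delta L+o\big((1+\bar\Delta)L\big).\tag{F6}$$

Choose the arc that attains $\bar\Delta$. Equation (F4) and Jensen's inequality give $cKH_0(\bar\Delta)\le C\bar\Delta+o(1+\bar\Delta)$. For large $K$, this forces $\bar\Delta\le C/K+o(1)$. Consequently every $y_0$ satisfies

$$\Omega[B]-\Omega[\Psi']\le CL/K+o(L),\qquad \int_{y_0-\ell}^{y_0+\ell}H_0(\Delta(y))\,dy\le CW/K+o(W).\tag{F7}$$

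*Step 3: no column is empty.* Suppose that $h(y_0)<\nu/14$, and fix a small $\epsilon>0$. For large $K$, Eq. (F7) provides a point $y_1$ within $\epsilon W$ of $y_0$ with $\Delta(y_1)\le\nu$.

By Eq. (B3), the integral of $\tilde\chi$ over $|z|<\nu L$ is at least $\nu L$ at $y_1$ and at most $\nu L/2$ at $y_0$. The gradient bound in Eq. (B3) then gives

$$\int_{|y-y_0|<\epsilon W}e\,dS\ge c_1L,$$

with $c_1$ independent of $\epsilon$ and $K$.

Repeat the derivation of Eq. (F4), with $\zeta$ vanishing also on this short arc. We lose at most $4\epsilon L+o(L)$ from the edge term. We gain $c_1L$, because the local energy of the arc is no longer needed in Eq. (D1). Thus

$$\Omega[B]-\Omega[\Psi']\ge(c_1-4\epsilon)L-o(L).$$

For $\epsilon=c_1/8$ and large $K$, this contradicts Eq. (F7). Hence $h\ge\nu/14$ everywhere. Since $h\to\nu$ in the mean, $\langle1/h\rangle\to1/\nu$ and $f_s\to1$. ∎

### 3. Fragmentation for $\nu<1$

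Fix large constants $M_1$ and $M_2$. Put $\ell=M_2L$ and $M=2M_1M_2$, and divide the equator into arcs of length $ML$.

Suppose that part 3 fails. By Theorem 1, along a subsequence almost every arc is then either filled to height $h=1$ or empty, up to an area $o(L^2)$. Both kinds occupy positive fractions of the equator. We can therefore choose one of each, a distance of order $R$ apart.

Let $\Psi'$ be $\Psi$ rotated so that the empty arc lies over the full one. Exchange the central rectangles of the two arcs within $\Psi$. This preserves $N$. By rotational invariance, the energy change is bounded as in Eq. (F2), plus the interaction between the two distant rectangles, which is $O(L^2\ell^2/R^3)=o(1)$.

We follow the proof of Lemma 2, with the whole arc as the window. Atoms outside it contribute $O(L/M_1)$. Inside it, the bilinear bounds allow us to replace $\delta\rho$ by $\phi_*^2\mathbf 1_{\{|z|<L\}}$, with error $o(L)$. This density is smooth away from its two edges, so the curved and flat forms now agree to $o(L)$ at short distances too.

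Let $\vartheta$ vary linearly across a layer of width $w_0=\pi\sqrt{n_*/aJ}$. The two meridional cuts cost

$$4L\Big(\frac{\pi^2n_*}{8w_0}+\frac{aJw_0}{8}\Big)=\pi L\sqrt{an_*J}.$$

The dipolar term in Eq. (F2) is the Coulomb energy between line charges $\pm n_*$ at $z=\pm L$ on opposite sides of the cuts. Up to $O(L/M_2)+o(L)$, it equals

$$2\cdot\frac{n_*^2}{4\pi}\int_0^\infty t\Big(\frac2t-\frac2{\sqrt{t^2+4L^2}}\Big)dt=\frac{2n_*^2L}{\pi}.$$

For large $M_1$ and $M_2$, the exchange therefore lowers the energy whenever $n_*^3>\pi^4aJ/4$. Since $\pi^4/4<25$, this contradicts the minimality of $\Psi$. ∎
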